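\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Local H\"older regularity of the gradient for signed solutions\\ to nonlocal Trudinger equations}
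\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge1$ and $1<p<\infty$ there is $s_o<1$ such that, when $s\in[s_o,1)$, bounded weak solutions of
\[
\partial_t(|u|^{p-2}u)+(1-s)\,\mathrm{P.V.}\int_{\RR^n}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\,a(x,y,t)\,dy=f
\]
have a locally H\"older continuous spatial gradient. Here $a$ is H\"older continuous and $f$ is bounded. No sign is imposed on $u$. The estimate holds across the zero set and is uniform as $s\to1$. The proof combines a two-point maximum principle for the product of the positive and negative phases with an improvement of flatness in intrinsic cylinders.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the differentiability of sign-changing solutions of
\begin{equation}\label{main}
\partial_tJ(u)+(1-s)\,\mathrm{P.V.}\int_{\RR^n}\frac{J(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\,a(x,y,t)\,dy=f\quad\text{in }\Omega\times I,
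\end{equation}
where $J(\tau)=|\tau|^{p-2}\tau$, $p\in(1,\infty)$, $s\in(0,1)$ and $f\in L^\infty_{\rm loc}$. The coefficient is measurable and symmetric in $(x,y)$. For some $\Lambda\ge1$ and $\alpha_o\in(0,1]$ it satisfies $\Lambda^{-1}\le a\le\Lambda$ and
\begin{equation}\label{coef}
|a(x,y,t)-a(x',y',t')|\le\Lambda\big(|x-x'|+|y-y'|+|t-t'|\big)^{\alpha_o}\quad\text{on }\Omega\times\Omega\times I.
\end{equation}
Our result is as follows.

\begin{theorem}\label{thm}
Let $n\ge1$ and $p\in(1,\infty)$. There exist $s_o=s_o(n,p)<1$, and constants $\alpha\in(0,1)$ and $C$ depending only on $n,p,\Lambda,\alpha_o$, with the following property. Let $s\in[s_o,1)$ and let $u$ be a locally bounded weak solution of \eqref{main}, of arbitrary sign. Let $Q_R=B_R(x_o)\times(t_o-R^{sp},t_o)\Subset\Omega\times I$ with $R\le1$, and put
\[
L:=\|u\|_{L^\infty(Q_R)}+\Tail(u;Q_R)+\big(R^{sp}\|f\|_{L^\infty(Q_R)}\big)^{\frac1{p-1}}.
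\]
Then $u$ and $\nabla u$ are continuous in $Q_{R/2}$, and for $(x,t),(y,\tau)\in Q_{R/2}$,
\[
|\nabla u(x,t)|\le C\frac LR,\qquad
|\nabla u(x,t)-\nabla u(y,\tau)|\le C\frac LR\left(\frac{|x-y|+|t-\tau|^{\frac1{sp}}}{R}\right)^{\alpha}.
\]
\end{theorem}

\begin{corollary}\label{liouville}
Let $s\in[s_o,1)$, $a\equiv1$ and $f=0$. A weak solution in $\RR^n\times(-\infty,0)$ with $|u(x,t)|\le C(1+|x|+|t|^{1/(sp)})$ is affine in $x$ and independent of $t$.
\end{corollary}

\begin{remark}
Some restriction on $s$ is necessary in Theorem \ref{thm}. Suppose $sp<p-1$ and $\frac{sp}{p-1}<\ell<1$. The function $\min\{|x|,1\}^\ell$ is bounded and $\ell$-H\"older, so it is a stationary solution with bounded $f$, and it is not Lipschitz. On the other hand, our $s_o$ comes from compactness and is not explicit. We do not determine the optimal range of $s$, and we make no claim for the whole range $sp>p-1$.
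\end{remark}

\subsection{A brief history of the problem}

The local equation
\begin{equation}\label{local}
\partial_tJ(u)=\Delta_pu
\end{equation}
goes back to Trudinger \cite{Tru}, who proved Harnack's inequality for it. B\"ogelein, Duzaar and Liao \cite{BDL} showed that its signed solutions are H\"older continuous. Adimurthi \cite{Adi} obtained the corresponding theorem for \eqref{main} with measurable $a$ and $f=0$, building on the theory of the parabolic fractional $p$-Laplacian in \cite{APT,Liao}. That theorem is our starting point. Harnack inequalities for \eqref{main} have since been proved in \cite{CN,CDS}.

For equations that are invariant under the addition of constants, the theory has now reached the gradient. Fractional $p$-harmonic functions are $C^{1,\alpha}$, by Giovagnoli, Jesus and Silvestre \cite{GJS1} for $2\le p<2/(1-s)$ and by Lee, Ok and Song \cite{LOS} in general. Fractional $p$-caloric functions are Lipschitz when $sp>p-1$ \cite{Pra}, and $C^{1,\alpha}$ when $2<p<2/(1-s)$ \cite{GJS2}.

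For Trudinger's equation, the gradient estimates in the literature require a sign. Lindqvist, Parviainen and Siltakoski \cite{LPS} proved that positive solutions of \eqref{local} are Lipschitz. B\"ogelein, Duzaar, Gianazza, Liao and Scheven \cite{BDGLS2} proved that nonnegative solutions have a H\"older continuous gradient. The work closest to ours is that of Shang, Xue and Zhang \cite{SXZ} on the nonlocal equation with $sp>p-1$. In a cylinder where $0<m\le u\le M$, they prove a Lipschitz bound for translation invariant kernels, and a $C^{1,\alpha}$ bound for the standard kernel when $p>2$. Their constants depend on $M/m$ and on $s$.

Theorem \ref{thm} has a narrower range of $s$ than \cite{SXZ}. To our knowledge it is the first gradient estimate for \eqref{main} with $p\neq2$ that is valid where $u$ changes sign. When $p<2$, continuity of the gradient appears to be new even for positive solutions.

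\subsection{On the origin of the methods}

Doubling the space variable to obtain a Lipschitz bound is the method of Ishii and Lions \cite{IL}. It is applied to $\log u$, for positive solutions, in \cite{LPS,SXZ}. The idea of estimating a product of two phases comes from the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. The alternative between decay and closeness to a plane is classical for the $p$-Laplacian \cite[Chapter IX]{DiB}. A related alternative is used for two-phase problems in \cite{DS}, and nonlocal versions appear in \cite{GJS1,Zha}. Inheriting regularity from the limit $s\to1$ follows Caffarelli and Silvestre \cite{CS}.

\subsection{Our approach to Theorem \ref{thm}}

The coefficient $(p-1)|u|^{p-2}$ of $u_t$ vanishes or blows up on the zero set, and in general $\nabla u$ does not vanish there. The proof has three parts.
\begin{enumerate}
\item[(i)] \emph{Near zero.} For \eqref{local} we study
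\[
\Pi_u(x,y,t):=\frac{u_+(x,t)\,u_-(y,t)}{|x-y|^2}.
\]
At a maximum of $\Pi_u$, the gradients of $\log|u|$ at $x$ and $y$ are opposite. The two points therefore have the same diffusion matrix, although $|u(x,t)|$ and $|u(y,t)|$ may be very different. This gives a strong maximum principle for $\Pi_u$, and hence a linear blow-up at every zero (Theorem \ref{blowup}).
\item[(ii)] \emph{Compactness.} Affine functions are stationary solutions when $a\equiv1$ and $f=0$, so De Giorgi's iteration can be run with affine levels. It yields uniform convergence as $s\to1$, for solutions and also for their normalized deviation from a plane (Proposition \ref{compact}).
\item[(iii)] \emph{Iteration.} The cases `near zero' and `away from zero' are placed in one compact family of equations, indexed by the ratio $\kappa\in[-\infty,\infty]$ of the value of $u$ to its oscillation. At each step the slope is halved or the solution becomes flat, and flatness then improves at all smaller scales.
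\end{enumerate}

\subsection{Notations}
\begin{enumerate}
\item[(N1)] We put $q:=\min\{p,2\}$, $P:=\max\{p,2\}$ and $\gamma:=p(1-s)$. We always assume $\gamma\le\frac{q-1}2$, so that $\gamma\le\frac12$ and $sp\ge\frac{p+1}2$.
\item[(N2)] For $h=\varrho\omega$ with $\varrho>0$ and $\omega\in\mathbb S^{n-1}$, we write $Dv(x,h)=(v(x+h)-v(x))/|h|$. The symbol $\nabla^2$ denotes the Hessian.
\item[(N3)] On $\{|h|<1\}$ we use the measure
\[
d\mu=\tfrac{1-s}2|h|^{\gamma-n}\,dh=\tfrac1{2p}\,d\omega\,d\nu(\varrho),\qquad d\nu=\gamma\varrho^{\gamma-1}d\varrho .
\]
The probability measure $\nu$ on $(0,1)$ concentrates at $0$ as $s\to1$.
\item[(N4)] We put $\mathbf Q:=B_2\times(-1,0)$ and $\mathcal Q:=B_1\times(-1,0)$.
\item[(N5)] Until Section \ref{final}, the constants $c,C$ and those implicit in $\approx$ depend only on $n$ and $p$ unless stated otherwise. No constant depends on $s$ or $\kappa$.
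\end{enumerate}

\subsection{Function spaces and definitions}

We write $W^{s,p}$ for the usual fractional Sobolev space. The tail space $L^{p-1}_{sp}(\RR^n)$ consists of the functions with $\int|v|^{p-1}(1+|y|)^{-n-sp}dy<\infty$, and
\[
\Tail(u;Q_R)^{p-1}:=(1-s)\esssup_{t_o-R^{sp}<t<t_o}R^{sp}\int_{\RR^n\setminus B_R(x_o)}\frac{|u(y,t)|^{p-1}}{|y-x_o|^{n+sp}}\,dy.
\]

\begin{definition}
A function $u\in L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega))\cap C(I;L^p_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(I;L^{p-1}_{sp}(\RR^n))$ is a weak solution of \eqref{main} if, for all $\varphi\in C_c^\infty(\Omega\times I)$,
\[
-\iint J(u)\varphi_t+\frac{1-s}2\iiint a\,\frac{J(u(x,t)-u(y,t))(\varphi(x,t)-\varphi(y,t))}{|x-y|^{n+sp}}\,dx\,dy\,dt=\iint f\varphi .
\]
\end{definition}

Test functions that involve the solution are justified by the usual mollification in time; see \cite[Lemma 1.5]{AL} and \cite[Section 3]{BDL}. The same argument shows that bounded distributional solutions in $L^p_tW^{1,p}_x$ of the nonlinear local equations below are continuous in time with values in $L^p_{\rm loc}$.

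\subsection{Auxiliary results}

We use the following facts about bounded weak solutions of local equations in $B\times(t_1,t_2]$, where $B$ is a ball. They are valid for every $p>1$ and include the top time $t_2$.
\begin{enumerate}
\item[(A1)] Solutions of \eqref{local} are locally H\"older continuous with an exponent $\gamma_o(n,p)\in(0,1)$. The local H\"older norms are bounded by a multiple of $\|u\|_\infty$ \cite[Theorem 1.1]{BDL}. Locally uniform limits of solutions are solutions, by the energy estimate and Minty's argument.
\item[(A2)] Nonnegative solutions of \eqref{local} have a locally H\"older continuous gradient \cite[Theorem 1.2]{BDGLS2}. For a signed solution, $\nabla u$ is therefore locally H\"older continuous in $\{u\ne0\}$. By the theory of uniformly parabolic equations \cite{LSU}, $u$ is then smooth in $\{u\ne0,\ \nabla u\neq0\}$.
\item[(A3)] A nonnegative solution of \eqref{local} that vanishes at a point of $B\times\{t_2\}$ vanishes identically \cite{Tru}, \cite[Section 2]{BDGLS2}.
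\item[(A4)] Solutions of $v_t=\Delta_pv$ are continuous and have a locally H\"older continuous gradient \cite{DiB,BDGLS1}.
\end{enumerate}
We also use two elementary lemmas, \cite[Chapter I, Lemma 4.1]{DiB} and \cite[Lemma 6.1]{Giu}.
\begin{enumerate}
\item[(A5)] If $0\le U_{j+1}\le K^{j+1}U_j^{1+\sigma}$ and $U_0$ is small in terms of $K>1$ and $\sigma>0$, then $U_j\to0$.
\item[(A6)] If $\Theta\geq0$ is bounded and $\Theta(r)\le\frac12\Theta(R)+K(R-r)^{-N}$ for all $r<R$ in an interval, then $\Theta(r)\le C(N)K(R-r)^{-N}$.
\end{enumerate}

\section{Preliminary estimates}

\subsection{The normalized equation and tail estimates}

For $\kappa\in\RR$ put
\[
\beta_\kappa(\tau):=\frac{J(\kappa+\tau)-J(\kappa)}{(1+|\kappa|)^{p-2}},\qquad\text{and put}\qquad\beta_{\pm\infty}(\tau):=(p-1)\tau .
\]
The map $\kappa\mapsto\beta'_\kappa$ is continuous from $[-\infty,\infty]$ to $L^1_{\rm loc}(\RR)$.

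\begin{definition}
Let $\kappa\in\RR$ and $g\in L^\infty(\mathcal Q)$, and let $a$ be symmetric with $|a-1|\le\frac12$ on $B_2\times B_2\times(-1,0)$. A bounded function $w\in L^p(-1,0;W^{s,p}(B_2))\cap C([-1,0];L^p(B_2))$ is a \emph{normalized solution} with data $(s,\kappa,a,g)$ if
\begin{equation}\label{norm}
-\iint\beta_\kappa(w)\varphi_t+\iiint a(x,x+h,t)\,J(Dw)\,D\varphi\,d\mu\,dx\,dt=\iint g\varphi
\end{equation}
for all $\varphi\in C_c^\infty(\mathcal Q)$. We say that $w$ \emph{vanishes at the origin} if $\{|w|<\eta\}\cap(B_\eta\times(-\eta,0))$ has positive measure for every small $\eta>0$.
\end{definition}

Only the values of $w$ in $\mathbf Q$ enter \eqref{norm}. Longer interactions are carried by $g$. For $0<r\le\frac14$ and $\lambda>0$, define the intrinsic rescaling
\begin{equation}\label{T}
w_{r,\lambda}(x,t):=\frac{w(rx,Tt)}{\lambda r},\qquad T=T(r,\lambda):=r^{sp}\left(\frac{1+|\kappa|/(\lambda r)}{1+|\kappa|}\right)^{p-2}.
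\end{equation}

\begin{lemma}\label{rescale}
If $T\le1$, then $w_{r,\lambda}$ is a normalized solution with parameter $\kappa/(\lambda r)$, coefficient $a(rx,ry,Tt)$ and a source $g^*$. Moreover,
\begin{equation}\label{source}
\|g^*\|_\infty\le\lambda^{1-p}r^{1/2}\big(\|g\|_\infty+C(1-s)r^{-p-2}\mathcal E\big).
\end{equation}
One may take $\mathcal E=1$ if $|w|\le1$ in $\mathbf Q$. One may take $\mathcal E=\ve$ if $|w-e\cdot x|\le\ve\le1$ in $\mathbf Q$ for a unit vector $e$ and $|a-1|\le\ve$.
\end{lemma}

\begin{proof}
By symmetry, the part of \eqref{norm} with $r<|h|<1$ can be moved to the right hand side as the source
\[
g_1(x,t)=(1-s)\int_{r<|h|<1}a\,J(w(x+h,t)-w(x,t))\,|h|^{-n-sp}\,dh .
\]
A change of variables gives the first assertion, with $g^*=\lambda^{1-p}r^{1-\gamma}(g+g_1)(rx,Tt)$. The case $|w|\le1$ is now immediate. In the second case, subtract $J(e\cdot h)$ from $aJ(\cdots)$; its contribution vanishes by oddness. The difference is at most $C\ve|e\cdot h|^{q-2}$, and $|e\cdot\omega|^{q-2}$ is integrable on the sphere.
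\end{proof}

\subsection{Energy estimates}

Two situations will be treated together.

\begin{assumption}\label{regime}
The function $w=e\cdot x+\ve v$ is a normalized solution, $|v|\le1$ in $\mathbf Q$, $|g|\le\ve$ and $|a-1|\le\ve$. Either $e=0$ and $\ve=1$ (the \emph{general case}), or $e=e_n$ and $0<\ve\le1$ (the \emph{flat case}).
\end{assumption}

Since $\int D\varphi\,dx=0$ for each $h$, equation \eqref{norm} becomes
\begin{equation}\label{veq}
-\iint b(x,v)\varphi_t+\iiint\big(aA_\omega(Dv)+F\big)D\varphi\,d\mu\,dx\,dt=\iint\frac g\ve\,\varphi,
\end{equation}
where
\[
b(x,\tau)=\int_0^\tau\beta_\kappa'(e\cdot x+\ve\sigma)\,d\sigma,\quad
A_\omega(\xi)=\frac{J(e\cdot\omega+\ve\xi)-J(e\cdot\omega)}\ve,\quad
F=\frac{a-1}\ve J(e\cdot\omega).
\]
Put $\Phi_\omega(\xi):=(|e\cdot\omega|+\ve|\xi|)^{p-2}\xi^2$. The function $A_\omega$ is increasing, $A_\omega(\xi)\xi\approx\Phi_\omega(\xi)$, and $|F|\le C\Phi_\omega(1)$. For $\lambda\ge1$ we have
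\begin{equation}\label{Phi}
\lambda^q\Phi_\omega(\xi)\le\Phi_\omega(\lambda\xi)\le\lambda^P\Phi_\omega(\xi),\qquad\int\Phi_\omega(\lambda)\,d\mu\le C\lambda^P .
\end{equation}
When $p<2$ the time term carries a singular weight. For $E\subset B_1$ we therefore use
\[
\mm(E):=\sup_{l\in\RR}\int_E\big(1+|x_n-l|^{q-2}\big)\,dx\le C|E|^{q-1}.
\]
For a function $Y$ on $\RR^n$ we write
\[
\cN(Y):=\iint\Phi_\omega(DY)\,d\mu\,dx+|\{Y\ne0\}|.
\]

Let $\cC_R:=B_R(x_o)\times(t_o-R,t_o)\subset\mathcal Q$ and $0<d\le R/4$. Fix a cut-off function $0\le\zeta\le1$ that equals $1$ on $\cC_{R-2d}$, vanishes outside $\cC_{R-d}$ for $t<t_o$, and satisfies $|\nabla\zeta|+|\zeta_t|\le4/d$.

\begin{lemma}\label{energy}
Under Assumption \ref{regime}, let $|m|\le1$, $V=(v-m)_+$, $Y=V\zeta^P$ and $E(t)=\{v(\cdot,t)>m\}\cap B_R(x_o)$. Then, with $l=-\kappa-\ve m$,
\[
\esssup_{t<t_o}\int\min\{1,|x_n-l|\}^{P-2}V^P\zeta^P\,dx+\int_{t_o-R}^{t_o}\cN(Y(\cdot,t))\,dt\le\frac C{d^P}\int_{t_o-R}^{t_o}\mm(E(t))\,dt .
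\]
\end{lemma}

\begin{proof}
We test \eqref{veq} with $Y$, which amounts to truncating $w$ at a stationary affine function. The time term produces
\[
G:=\int_m^v\partial_\tau b(x,\tau)(\tau-m)_+\,d\tau\approx X^{p-2}V^2,\qquad X:=\frac{|\kappa+e\cdot x+\ve m|+\ve V}{1+|\kappa|},
\]
by \cite[Lemma 2.2]{BDL}. We always have $X\le C$. In the general case $X\ge cV$, and in the flat case $X\ge c\min\{1,|x_n-l|\}$. Since $V\le2$, both cases give
\begin{equation}\label{G}
c\min\{1,|x_n-l|\}^{P-2}V^P\le G\le C\big(1+|x_n-l|^{q-2}\big)\chi_{\{V>0\}} .
\end{equation}

In the nonlocal term, $DY=0$ unless $x$ or $x+h$ lies in $E(t)$. We claim that
\begin{equation}\label{pointwise}
A_\omega(Dv)DY\ge c\,\Phi_\omega(DY)-C\Phi_\omega(1/d).
\end{equation}
Suppose first that $DY\ne0$ and one of the two points lies outside $B_R(x_o)$. Then $|h|\ge d$, so $|Dv|,|DY|\le2/d$ and \eqref{pointwise} is clear.

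Suppose now that both points lie in $B_R(x_o)$. If $v>m$ at both, then $Dv=DV$. If $v>m$ at exactly one, then $DY$, $DV$ and $Dv$ have the same sign and $|Dv|\ge|DV|$. In either event $A_\omega(Dv)DY\ge A_\omega(DV)DY$. With $\bar\zeta$ the larger of the two values of $\zeta$, we have
\[
DY=\bar\zeta^PDV+\mathcal R,\qquad|\mathcal R|\le C\bar\zeta^{P-1}/d .
\]
If $|\mathcal R|\le\frac12\bar\zeta^P|DV|$, then \eqref{Phi} gives $A_\omega(DV)DY\ge c\bar\zeta^P\Phi_\omega(DV)\ge c\Phi_\omega(DY)$. Otherwise $|DV|\le C/(d\bar\zeta)$ and $|DY|\le C\bar\zeta^{P-1}/d$. In this case \eqref{Phi} gives $|A_\omega(DV)|\le C\bar\zeta^{1-P}d\,\Phi_\omega(1/d)$, so both $|A_\omega(DV)DY|$ and $\Phi_\omega(DY)$ are at most $C\Phi_\omega(1/d)$. This proves \eqref{pointwise}.

Finally, \eqref{Phi} gives $|F\,DY|\le\eta\Phi_\omega(DY)+C(\eta)\Phi_\omega(1)$ for every $\eta>0$, and $|g|Y/\ve\le2\chi_{E(t)}$. Integrating these inequalities and using \eqref{G} proves the lemma.
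\end{proof}

\subsection{A Sobolev inequality uniform in $s$}

The first part of the next proof is the subadditivity argument of Bourgain, Brezis and Mironescu \cite{BBM}.

\begin{lemma}\label{sobolev}
Let $0\le Y\le2$ be supported in $B_1$. Then
\begin{equation}\label{nik}
\|Y(\cdot+h)-Y\|_q^q\le C|h|^{\frac{q+1}2}\cN(Y)\qquad\text{for all }h\in\RR^n .
\end{equation}
Moreover, there is $\sigma=\sigma(n,p)>0$ such that $\mm(E)\le C\eta^{-q}|E|^\sigma\cN(Y)$ whenever $E\subset\{Y\ge\eta\}$ and $\eta>0$.
\end{lemma}

\begin{proof}
Fix $\omega$. The function $k(\varrho)=\|Y(\cdot+\varrho\omega)-Y\|_q$ is subadditive. Given $0<\varrho\le\tau\le1$, choose $\varrho'\in[\varrho/2,\varrho]$ with $\tau/\varrho'$ an integer. Averaging $k(\varrho')\le k(r)+k(\varrho'-r)$ over $r\in(0,\varrho')$ gives
\[
\frac{k(\tau)}\tau\le\frac{k(\varrho')}{\varrho'}\le\frac4\varrho\int_0^\varrho\frac{k(r)}r\,dr .
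\]
Apply Jensen's inequality and integrate over $\varrho\in(0,\tau)$ against $\nu$. Since $\gamma\le\frac12$, we obtain
\[
k(\tau)^q\le C\tau^{q-\gamma}\int_0^1\Big(\frac{k(r)}r\Big)^qd\nu(r).
\]
For $|\omega_n|\ge\frac12$ we have $|\xi|^q\le C\Phi_\omega(\xi)+1$. Hence the integral of the right hand side over these directions is at most $C\tau^{q-\gamma}\cN(Y)$.

If $|h|\le\frac18$, write $h=(h+h')-h'$ and average over $h'\in B_{|h|}(6|h|e_n)$. Both $h'$ and $h+h'$ point in the above directions and have length between $4|h|$ and $8|h|$. As $q-\gamma\ge\frac{q+1}2$, this proves \eqref{nik}. For $|h|>\frac18$ it follows from $\|Y\|_q^q\le C\cN(Y)$.

Thus the norm of $Y$ in the Besov space $B^\vartheta_{q,\infty}$, where $\vartheta=\frac{q+1}{2q}>\frac1q$, is at most $C\cN(Y)^{1/q}$. The embedding and trace theorems give some $q^*>q$ with
\[
\|Y\|_{q^*}^q+\esssup_{x_n}\int Y(x',x_n)^q\,dx'\le C\cN(Y).
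\]
Put $d=|E|^{1-q/q^*}$. The first term yields $|E|\le Cd\,\eta^{-q}\cN(Y)$. Using the second term on $\{|x_n-l|<d\}$, we find
\[
\int_E|x_n-l|^{q-2}dx\le Cd^{q-1}\eta^{-q}\cN(Y)+d^{q-2}|E|\le Cd^{q-1}\eta^{-q}\cN(Y).\qedhere
\]
\end{proof}

\subsection{De Giorgi lemma}

\begin{lemma}\label{degiorgi}
Given $R,\eta\in(0,1)$, there is $\nu_o=\nu_o(n,p,R,\eta)>0$ with the following property. If Assumption \ref{regime} holds, $\cC_R\subset\mathcal Q$ and $|\{\pm v>m\}\cap\cC_R|\le\nu_o$, then $\pm v\le m+\eta$ a.e.\ in $\cC_{R/2}$.
\end{lemma}

\begin{proof}
Changing the signs of $w$, $\kappa$ and $x_n$ reduces the proof to the upper sign. We may assume $-1\le m\le1-\eta$, since the other cases are trivial when $\nu_o<|\cC_R|$. Put
\begin{gather*}
m_j=m+\eta(1-2^{-j}),\qquad R_j=\tfrac R2(1+2^{-j}),\\
E_j(t)=\{v(\cdot,t)>m_j\}\cap B_{R_j}(x_o),\qquad U_j=\int_{t_o-R_j}^{t_o}\mm(E_j(t))\,dt .
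\end{gather*}
Apply Lemma \ref{energy} on $\cC_{R_j}$ with level $m_j$ and $2d=R_j-R_{j+1}$. For $t>t_o-R_{j+1}$, the resulting function $Y_j$ is at least $\eta2^{-j-1}$ on $E_{j+1}(t)$. Every $E\subset B_1$ satisfies $\int_E\min\{1,|x_n-l|\}^{P-2}dx\ge c|E|^{P-1}$. Hence, with $K=K(n,p,R,\eta)$,
\[
\esssup_{t_o-R_{j+1}<t<t_o}|E_{j+1}(t)|^{P-1}+\int\cN(Y_j(\cdot,t))\,dt\le K^{j+1}U_j .
\]
Lemma \ref{sobolev} now gives $U_{j+1}\le K^{j+1}U_j^{1+\sigma/(P-1)}$ with a larger $K$. Since $U_0\le C\nu_o^{q-1}$, the conclusion follows from (A5).
\end{proof}

\section{Regularity for the limit equations}

\subsection{Near zero: linear blow-ups}

In this subsection $Q_r=B_r\times(-r^p,0]$.

\begin{theorem}\label{blowup}
Let $u$ be a bounded weak solution of \eqref{local} in some $Q_R$, with $u(0,0)=0$. There exist $\xi\in\RR^n$ and $r_i\to0$ such that $u(r_ix,r_i^pt)/r_i\to\xi\cdot x$ locally uniformly in $\RR^n\times(-\infty,0]$.
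\end{theorem}

Where $u\ne0$ and $\nabla u\ne0$, the function $\psi=\log|u|$ is smooth and satisfies
\begin{equation}\label{log}
\psi_t=\tr\big(\Sigma(\nabla\psi)^2\nabla^2\psi\big)+|\nabla\psi|^p,\qquad
\Sigma(\xi):=|\xi|^{\frac{p-2}2}\Big(\hat\xi\otimes\hat\xi+\frac{I-\hat\xi\otimes\hat\xi}{\sqrt{p-1}}\Big),
\end{equation}
with $\hat\xi=\xi/|\xi|$. For two points $x\ne y$ we write $r=|x-y|$, $\be=(x-y)/r$ and $\mathbf R=I-2\be\otimes\be$. For $\ve>0$ and $0<\delta\le\frac13$ we use the modulus
\[
\phi(r):=\ve r^{\gamma_o/2}+r-\delta r^{3/2},\qquad0<r\le1 .
\]
By (A1), $u_+(x,t)u_-(y,t)/\phi(r)^2\to0$ locally uniformly as $r\to0$. This is the only purpose of the term containing $\ve$.

\begin{lemma}\label{twopoint}
For each $K\ge1$ there is $r_*=r_*(n,p,K)\in(0,\frac1{100})$ with the following property. Let $u$ solve \eqref{local} and let $\eta$ be smooth. Consider a point $(x,y,t)$ at which $u(x,t)>0>u(y,t)$ and
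\[
r\le r_*,\qquad|\nabla\eta(x,t)|\le K\delta r^{-1/4},\qquad|\nabla^2\eta(x,t)|+|\eta_t(x,t)|\le K\delta r^{-1/2}.
\]
Then the function
\[
\Psi:=\psi(x,t)+\psi(y,t)-2\log\phi(|x-y|)+\eta(x,t)
\]
does not have a local maximum at this point, even relative to times $\le t$.
\end{lemma}

\begin{proof}
Put $H=2\log\phi$. Uniformly in $\ve$ and $\delta$ we have $c/r\le H'\le2/r$, $|H''|\le C/r^2$ and
\begin{equation}\label{concave}
4H''+2(H')^2=8\phi''/\phi\le-c\,\delta r^{-3/2}.
\end{equation}
Suppose that the point is a maximum, and put $\xi=H'(r)\be$. Then $\nabla\psi(x)=\xi-\nabla\eta$ and $\nabla\psi(y)=-\xi$. For small $r_*$ we have $|\nabla\eta|\le|\xi|/2$, so \eqref{log} holds classically at both points.

Let $\Sigma_1=\Sigma(\xi-\nabla\eta)$ and $\Sigma_2=\Sigma(\xi)\mathbf R$. These matrices are symmetric, $\Sigma_2^2=\Sigma(-\xi)^2$, and
\[
\Sigma_1-\Sigma_2=|\xi|^{\frac{p-2}2}\big(2\be\otimes\be+O(r|\nabla\eta|)\big).
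\]
The second derivative of $\Psi$ in each direction $(\Sigma_1e_i,\Sigma_2e_i)$ is nonpositive. Summing over $i$ gives
\[
\tr\big(\Sigma_1^2\nabla^2\psi(x)\big)+\tr\big(\Sigma_2^2\nabla^2\psi(y)\big)\le|\xi|^{p-2}\Big(4H''+C\frac{|\nabla\eta|}r+C|\nabla^2\eta|\Big).
\]
Also $|\nabla\psi(x)|^p+|\nabla\psi(y)|^p\le|\xi|^{p-2}(2(H')^2+C|\nabla\eta|/r)$. By \eqref{log} and \eqref{concave},
\[
0\le\Psi_t\le\delta|\xi|^{p-2}\big(-cr^{-3/2}+CKr^{-5/4}\big)+K\delta r^{-1/2}.
\]
Since $|\xi|^{p-2}\approx r^{2-p}$ and $p>1$, the right hand side is negative for small $r_*$.
\end{proof}

\begin{lemma}\label{onesign}
Let $U$ be a locally bounded solution of \eqref{local} in $\RR^n\times(-\infty,0]$. If $U(0,0)=0$ and $\Pi_U\equiv0$, then $U\equiv0$.
\end{lemma}

\begin{proof}
Otherwise we may assume $U(x_1,t_1)>0$ for some $t_1<0$. Let $t_2\le0$ be maximal such that $U(x_1,\cdot)>0$ on $[t_1,t_2)$. Since $\Pi_U\equiv0$, we have $U\ge0$ on $\RR^n\times[t_1,t_2]$. By (A3), $U(\cdot,t_2)>0$ everywhere. Hence $t_2=0$ and $U(0,0)>0$, a contradiction.
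\end{proof}

\begin{lemma}\label{rigid}
Let $U$ be a locally bounded solution of \eqref{local} in $\RR^n\times(-\infty,0]$. Suppose that $\Pi_U$ attains a positive maximum at a point with time coordinate $t_o$. Then on $\RR^n\times(-\infty,t_o]$ the function $U$ is affine in $x$ and independent of $t$.
\end{lemma}

\begin{proof}
Write $X=(x,y)$, $\psi=\log|U|$, $Z=\log\Pi_U$ and $\xi=2\be/r$. Let $\mathcal F$ be the set of maximum points. Where $\Pi_U>0$ we have $\nabla_xZ=\nabla\psi(x)-\xi$ and $\nabla_yZ=\nabla\psi(y)+\xi$. These vanish on $\mathcal F$, so $Z$ is smooth near $\mathcal F$ by (A2).

Let $\mathcal AZ$ be the sum of the second derivatives of $Z$ in the directions $(\Sigma(\xi)e_i,\Sigma(\xi)\mathbf Re_i)$. A direct computation gives
\[
\mathcal AZ=\tr\Big(\Sigma(\xi)^2\big(\nabla^2\psi(x)+\nabla^2\psi(y)\big)\Big)+2|\xi|^p .
\]
Comparing with \eqref{log}, we find a smooth vector field $\mathbf b$ such that, near $\mathcal F$,
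\[
\mathcal LZ:=\mathcal AZ+\mathbf b\cdot\nabla_XZ-Z_t=0 .
\]

\step{1} \emph{If $(X_o,t_o)\in\mathcal F$, then $\mathcal F$ meets $\{t=t_o-\tau\}$ for all small $\tau>0$.} Let $W=t_o-t-\eta|X-X_o|^2$, with $\eta>0$ so small that $\mathcal LW>0$ near $(X_o,t_o)$. For small $\tau$, the region $\{W\ge0,\ t\ge t_o-\tau\}$ lies in this neighbourhood. Suppose that its bottom misses $\mathcal F$. Then for small $\ve>0$ we have $Z+\ve W\le\max Z$ on its boundary. Since $\mathcal L(Z+\ve W)>0$, the same holds inside. It follows that $Z_t(X_o,t_o)\ge\ve$. But $Z_t=\mathcal AZ\le0$ at that point, a contradiction.

\step{2} \emph{Suppose that $\mathcal F$ contains $(x,y,t)$ with $t<0$.} Choose coordinates in which $x_n>0$ and $y$ is the mirror image $\bar x$ of $x$ in $\{x_n=0\}$. For $z\in\RR^n$, the field $(z,\mathbf Rz)$ is a smooth linear combination of the diffusion directions of $\mathcal L$. By Bony's maximum principle \cite[Th\'eor\`eme 3.1]{Bony}, an interior maximum of a solution of $\mathcal LZ=0$ propagates along the integral curves of such fields. These curves are $\tau\mapsto(x+\tau z,\bar x+\tau\bar z)$.

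Thus the set of points $x$ in $\{x_n>0\}$ with $(x,\bar x,t)\in\mathcal F$ is open. It is also relatively closed, so it is the whole half-space. The identity $\nabla_XZ=0$ now gives $\nabla\log|U|=e_n/x_n$ for $x_n\ne0$. Hence
\begin{equation}\label{twoplane}
U(x,t)=c_+(x_n)_+-c_-(x_n)_-\qquad\text{for some }c_\pm>0 .
\end{equation}

\step{3} By Steps 1 and 2, at each time of some interval $(t_o-\tau_1,t_o)$ the function $U$ has the form \eqref{twoplane}, in coordinates that may depend on the time. Wherever $U\neq0$ in this strip, $U$ is smooth and $\Delta_pU=0$, so $U_t=0$. By continuity $U$ is stationary on $[t_o-\tau_1,t_o]$. It is then $p$-harmonic, which forces $c_+=c_-$.

If $U$ is stationary on $[t_*,t_o]$, then $\mathcal F$ meets $\{t=t_*\}$ and the argument can be repeated at $t_*$. So $U$ is stationary on $(-\infty,t_o]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
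By scaling we may assume that $R=4$ and $|u|\le1$.

\step{1} \emph{$\Pi_u$ is bounded near the origin.} Let $0\le\zeta\le1$ be a smooth cut-off function for $Q_1$ that equals $1$ on $Q_{1/2}$, and take $\delta=\frac13$. At points where $\zeta\ge r^{1/8}$, the function $\eta=16\log\zeta$ satisfies the bounds of Lemma \ref{twopoint} with some $K=K(n,p)$. Let
\[
N_\ve=\sup\Big\{\zeta(x,t)^{16}\,\frac{u_+(x,t)u_-(y,t)}{\phi(r)^2}:\ (x,t)\in Q_1,\ 0<r\le1\Big\}.
\]
If $N_\ve>4/r_*^2$, then the supremum is attained. Since $\phi\ge r/2$, at the maximum point we have $1\ge\zeta^{16}>(r/r_*)^2$. So $r<r_*$ and $\zeta\ge r^{1/8}$, which contradicts Lemma \ref{twopoint}. Letting $\ve\to0$ shows that
\[
S(\varrho):=\sup\{\Pi_u(x,y,t):\ (x,t),(y,t)\in Q_\varrho,\ x\ne y\}
\]
is finite for $\varrho\le\frac12$. Put $S_o=\lim_{\varrho\to0}S(\varrho)$.

\step{2} \emph{$M(\varrho):=\sup_{Q_\varrho}|u|$ is $O(\varrho)$.} Suppose not, and let $\varrho_k$ maximize $M(\varrho)/\varrho$ over $[\frac1k,\frac12]$. Then $\varrho_k\to0$ and $M(\varrho_k)/\varrho_k\to\infty$. The functions $u(\varrho_kx,\varrho_k^pt)/M(\varrho_k)$ are bounded by $N$ on $Q_N$ for $1\le N\le1/(2\varrho_k)$. By (A1), a subsequence converges to a solution $U$ with $U(0,0)=0$ and $\sup_{Q_1}|U|=1$. By Step 1, $\Pi_U\equiv0$. This contradicts Lemma \ref{onesign}.

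Consequently the functions $u_\varrho=u(\varrho x,\varrho^pt)/\varrho$ converge locally uniformly, along some new sequence $\varrho_k\to0$, to a solution $U$ in $\RR^n\times(-\infty,0]$. It satisfies $\Pi_U\le S_o$ and $\sup_{Q_N}|U|\le C(u)N$ for all $N>0$. If $S_o=0$, then $U\equiv0$ by Lemma \ref{onesign} and the theorem follows. Assume from now on that $S_o>0$.

\step{3} \emph{$\Pi_U$ attains the value $S_o$.} Let $\eta=\delta(t-|x|^2)$. For $|x|\le1$ it satisfies the bounds of Lemma \ref{twopoint} with $K=K(n)$. Let $r_*$ be the corresponding radius, and put
\[
\mathcal D=\{|x|\le1,\ 0<r\le r_*,\ -1\le t\le0\}.
\]
Suppose that $\Pi_U<S_o$ on the compact set $\mathcal D\cap\{r=r_*\}$. Then there is $\delta\in(0,\frac13]$ such that $\Pi_{u_{\varrho_k}}\le e^{-\delta}S_o$ on this set for all large $k$. Fix such a $k$ for which also $S(2\varrho_k)\le e^{\delta/4}S_o$, and form $\Psi$ with the solution $u_{\varrho_k}$.

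Since $r_*^{1/2}\le\frac1{10}$, we have $\Psi\le\log\Pi_{u_{\varrho_k}}+\frac\delta4+\eta$ in $\mathcal D$. Therefore $\Psi\le\log S_o-\frac\delta2$ wherever $r=r_*$, $|x|=1$ or $t=-1$. On the other hand, there are points of $\mathcal D$ arbitrarily near the origin at which $\Pi_{u_{\varrho_k}}\ge e^{-\delta/8}S_o$. Thus $\sup_{\mathcal D}\Psi>\log S_o-\frac\delta2$ when $\ve$ is small. This supremum is attained at a point with $r<r_*$, $|x|<1$ and $t>-1$, which contradicts Lemma \ref{twopoint}.

\step{4} By Lemma \ref{rigid}, there is $t_o\le0$ such that $U=\xi\cdot x+c$ for $t\le t_o$. As $N\to\infty$, the functions $U(Nx,N^pt)/N$ converge to $\xi\cdot x$ for $t<0$. They are locally equicontinuous by (A1), so the convergence is locally uniform up to $t=0$. Each of them is the limit of $u_{N\varrho_k}$ as $k\to\infty$, and a diagonal sequence completes the proof.
\end{proof}

\subsection{Away from zero}

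\begin{corollary}\label{allkappa}
Let $\kappa\in[-\infty,\infty]$ and $c_o>0$. Let $v$ be a bounded weak solution of $\partial_t\beta_\kappa(v)=c_o\Delta_pv$ in $\mathcal Q$. Then $v$ is continuous in $B_1\times(-1,0]$. If $v(0,0)=0$, there exist $\xi\in\RR^n$ and $r_i\to0$ such that
\[
v(r_ix,r_i^\ell t)/r_i\to\xi\cdot x\quad\text{locally uniformly in }\RR^n\times(-\infty,0],
\]
where $\ell=p$ if $\kappa=0$ and $\ell=2$ otherwise.
\end{corollary}

\begin{proof}
Multiply time by a suitable constant. Then $\kappa+v$ solves \eqref{local} if $\kappa$ is finite, and $v$ solves $v_t=\Delta_pv$ if $\kappa$ is infinite. This gives continuity, and the case $\kappa=0$ is Theorem \ref{blowup}.

Let $\kappa\ne0$. By (A2) or (A4), $\nabla v$ is continuous near the origin. Put $\xi=\nabla v(0,0)$ and $v_r=v(rx,r^2t)/r$. Locally uniformly as $r\to0$, we have $\nabla v_r\to\xi$, and hence $v_r(x,t)=\xi\cdot x+v_r(0,t)+o(1)$. Testing the equation with a fixed nonzero $0\le\varphi\in C_c^\infty(\RR^n)$ gives
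\[
\int\frac{\beta_\kappa(rv_r(x,t))-\beta_\kappa(rv_r(x,0))}r\,\varphi\,dx=c_o\int_t^0\!\!\int|\nabla v_r|^{p-2}\nabla v_r\cdot\nabla\varphi=o(1).
\]
Near $0$ the derivative $\beta_\kappa'$ lies between two positive constants. Therefore $v_r(0,t)=o(1)$.
\end{proof}

\subsection{The linearized equation}

Define the positive diagonal matrix
\[
\mathbb A:=\frac{p-1}{2p}\int_{\mathbb S^{n-1}}|\omega_n|^{p-2}\,\omega\otimes\omega\,d\omega .
\]

\begin{lemma}\label{linear}
Let $\kappa\in[-\infty,\infty]$. Let $v$ be a weak solution of $\beta'_\kappa(x_n)v_t=\dv(\mathbb A\nabla v)$ in $\mathcal Q$, with $|v|\le1$ and $\nabla v\in L^2_{\rm loc}(B_1\times(-1,0])$. Then $v$ is continuous in $B_1\times(-1,0]$, and for some $C_1=C_1(n,p)\ge1$,
\[
|\nabla v(0,0)|\le C_1,\qquad|v(x,t)-v(0,0)-\nabla v(0,0)\cdot x|\le C_1(|x|^q+|t|).
\]
\end{lemma}

\begin{proof}
For some $l\in\RR$, the weight $\varpi=\beta_\kappa'(x_n)$ satisfies
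\[
c\min\{1,|x_n-l|\}^{P-2}\le\varpi\le C(1+|x_n-l|^{q-2}).
\]
In particular $\int_{-1}^1\varpi\le C$, and the integral of $\min\{1,\varpi\}$ over an interval of length $\eta$ is at least $c\eta^{P-1}$. On an interval of fixed length, we therefore have, for small $\eta$,
\begin{equation}\label{oned}
\int(1+\varpi)z^2\,dx_n\le C\sup z^2\le\eta\int(\partial_nz)^2dx_n+C\eta^{1-P}\int\min\{1,\varpi\}z^2\,dx_n .
\end{equation}

Put $K_r=(-r,r)^n\times(-r,0)$ and $\|z\|_r^2=\iint_{K_r}(z^2+|\nabla z|^2)$, and let $\frac1{4n}\le r<R\le\frac1{2n}$. The equation is invariant under translations in $(x',t)$. We may thus mollify in these variables, backwards in time, and every derivative of the result in $(x',t)$ is again a solution. Let $z$ be such a solution.

Testing with $z\zeta^2$ gives $\|z\|_r^2\le C(R-r)^{-2}\iint_{K_R}(1+\varpi)z^2$. By \eqref{oned} and (A6),
\begin{equation}\label{linA}
\|z\|_r^2\le\frac C{(R-r)^{2P}}\iint_{K_R}\min\{1,\varpi\}z^2 .
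\end{equation}
Testing with $z_t\zeta^2$ gives
\begin{equation}\label{linB}
\iint_{K_r}\varpi z_t^2\le\frac C{R-r}\big(\|z\|_R^2+\|z\|_R\|z_t\|_R\big).
\end{equation}
Apply \eqref{linA} to $z_t$, and then use \eqref{linB}, Young's inequality and (A6). This yields $\|z_t\|_r\le C(r,R)\|z\|_R$. The same bound holds for $\partial_iz$, $i<n$, directly from \eqref{linA}.

By induction, starting from \eqref{linA} and $|v|\le1$, every derivative of $v$ in $(x',t)$ has $\|\cdot\|_{1/(4n)}$ bounded in terms of $n$, $p$ and its order. Sobolev's embedding in $(x',t)$, with values in $H^1$ of the variable $x_n$, shows that these derivatives are bounded and continuous on $\overline{K_{1/(4n)}}$. By the equation, each of them satisfies
\[
|\partial_n^2z|\le C(1+\varpi)\le C(1+|x_n-l|^{q-2}).
\]
Hence $|v_t|\le C$ and $\|\nabla v(\cdot,t)\|_{C^{0,q-1}}\le C$ in this cube. This proves the estimate in the cube, and outside it the estimate follows from $|v|\le1$. The same argument around any other point gives continuity.
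\end{proof}

\section{Passage to the limit as $s\to1$}

\begin{proposition}\label{compact}
Let $w_k=e\cdot x+\ve_kv_k$ satisfy Assumption \ref{regime} with data $(s_k,\kappa_k,a_k,g_k)$. Suppose that
\[
s_k\to1,\qquad\kappa_k\to\kappa\in[-\infty,\infty],\qquad\ve_k^{-1}\big(\|g_k\|_\infty+\|a_k-1\|_\infty\big)\to0,
\]
and in the flat case suppose also that $\ve_k\to0$. Then a subsequence of $v_k$ converges in $L^\infty$, on compact subsets of $B_1\times(-1,0]$, to a continuous function $v$. In the general case $v$ is a weak solution of $\partial_t\beta_\kappa(v)=c_o\Delta_pv$ with $c_o=c_o(n,p)>0$. In the flat case $v$ satisfies the hypotheses of Lemma \ref{linear}.
\end{proposition}

\begin{proof}
We write $\langle\cdot\rangle_k$ for integration against $d\mu_k\,dx\,dt$, and $\langle\cdot\rangle$ for integration against $\frac1{2p}d\omega\,dx\,dt$. We pass to subsequences without comment. Local statements refer to compact subsets of $B_1\times(-1,0]$.

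\step{1} \emph{Uniform bounds.} Apply Lemma \ref{energy} with $m=-1$. We have $DY=Dv_k$ when $\zeta=1$ at both points, and $|Dv_k|\le2/d$ when $|h|\ge d$. So for every compact set $\mathcal K$,
\begin{equation}\label{bound}
\big\langle\Phi_\omega(Dv_k)\big(\chi_{\mathcal K}(x,t)+\chi_{\mathcal K}(x+h,t)\big)\big\rangle_k\le C(\mathcal K).
\end{equation}
By \eqref{nik}, the $v_k$ are also equicontinuous in $L^1_{\rm loc}$ under spatial translations.

\step{2} \emph{Convergence almost everywhere.} The functions $b_k$ of \eqref{veq} converge in $L^1(B_1;C[-1,1])$. The limit $b_\infty(x,\tau)$ is $\beta_\kappa(\tau)$ in the general case and $\beta_\kappa'(x_n)\tau$ in the flat case. Approximating $b_\infty$ by Lipschitz functions, we see that $b_k(x,v_k)$ is equicontinuous in $L^1_{\rm loc}$ under spatial translations.

We have $|A_\omega(\xi)|\le C(\Phi_\omega(\xi)+\Phi_\omega(1))$. By \eqref{veq} and \eqref{bound}, $\partial_tb_k(x,v_k)$ is therefore locally bounded in $L^1$ in time with values in the dual of $C_c^1$. Hence $b_k(x,v_k)$ converges in $L^1_{\rm loc}$ \cite{Sim}, and so does $b_\infty(x,v_k)$. For almost every $x$, the function $b_\infty(x,\cdot)$ is continuous and strictly increasing. Thus $v_k\to v$ almost everywhere.

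Moving the difference quotient onto a test function shows that
\begin{equation}\label{weakgrad}
\int_0^1Dv_k(x,\varrho\omega,t)\,d\nu_k(\varrho)\to\omega\cdot\nabla v\quad\text{in distributions}.
\end{equation}

\step{3} \emph{The limit in the general case.} Here $\Phi_\omega(\xi)=|\xi|^p$. So \eqref{weakgrad} holds weakly in $L^p_{\rm loc}$, and $\nabla v\in L^p_{\rm loc}$. Also $\int J(Dv_k)\,d\nu_k$ converges weakly in $L^{p'}_{\rm loc}$ to some $\Xi(x,\omega,t)$. Since $D\varphi=\omega\cdot\nabla\varphi+O(|h|)$, we obtain
\begin{equation}\label{Xi}
-\iint\beta_\kappa(v)\varphi_t+\langle\Xi\,\omega\cdot\nabla\varphi\rangle=0 .
\end{equation}
Let $0\le\zeta\in C_c^\infty(\mathcal Q)$ and $\mathcal B(\tau)=\int_0^\tau\sigma\beta'_\kappa(\sigma)\,d\sigma$. Test the $k$th equation with $v_k\zeta$, and write $D(v_k\zeta)=\zeta(x)Dv_k+v_k(x+h)D\zeta$. The difference $v_k(x+h)D\zeta-v\,\omega\cdot\nabla\zeta$ tends to zero in $L^p(d\mu_k\,dx\,dt)$. Therefore
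\[
\lim_k\langle\zeta|Dv_k|^p\rangle_k=\iint\mathcal B(v)\zeta_t-\langle\Xi\,v\,\omega\cdot\nabla\zeta\rangle=\langle\zeta\,\Xi\,\omega\cdot\nabla v\rangle,
\]
where the second equality is \eqref{Xi} tested with $v\zeta$.

For any $\theta(x,\omega,t)\in L^p$ we can now pass to the limit in $\langle\zeta(J(Dv_k)-J(\theta))(Dv_k-\theta)\rangle_k\ge0$. This gives
\[
\langle\zeta(\Xi-J(\theta))(\omega\cdot\nabla v-\theta)\rangle\ge0 .
\]
Minty's argument yields $\Xi=J(\omega\cdot\nabla v)$. By rotational invariance, $\frac1{2p}\int J(\omega\cdot\xi)\omega\,d\omega=c_o|\xi|^{p-2}\xi$, so \eqref{Xi} is the asserted equation.

\step{4} \emph{The limit in the flat case.} Fix $\eta\in(0,1)$ and $M\ge1$, and take $k$ so large that $\ve_kM\le1$. There are three regions.
\begin{itemize}
\item If $|\omega_n|\ge\eta$ and $|\xi|\le M$, then $A_\omega(\xi)\to(p-1)|\omega_n|^{p-2}\xi$ uniformly as $k\to\infty$.
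\item If $|\omega_n|\ge\eta$ and $|\xi|>M$, then $|\xi|^q\le C(\eta)\Phi_\omega(\xi)$, and $|A_\omega(\xi)|+|\xi|\le C(\eta)M^{1-q}\Phi_\omega(\xi)$.
\item If $|\omega_n|<\eta$, then $|A_\omega(\xi)|\le CM^{-1}\Phi_\omega(\xi)+CM|\omega_n|^{q-2}$.
\end{itemize}
By \eqref{bound} and the first two statements, the local $L^1$ norm of $A_\omega(Dv_k)-(p-1)|\omega_n|^{p-2}Dv_k$ over $\{|\omega_n|\ge\eta\}$ tends to zero. On that set, \eqref{weakgrad} holds weakly in $L^q_{\rm loc}$. By the third statement, the upper limit in $k$ of the local $L^1$ norm of $A_\omega(Dv_k)$ over $\{|\omega_n|<\eta\}$ tends to zero with $\eta$. Since $F_k\to0$ uniformly, \eqref{veq} converges to $\beta_\kappa'(x_n)v_t=\dv(\mathbb A\nabla v)$.

On $\{|\omega_n|\ge\frac12\}$, the part of $Dv_k$ where $|Dv_k|\le1/\ve_k$ is locally bounded in $L^2$, and the rest tends to zero in $L^1$. Hence $\nabla v\in L^2_{\rm loc}$.

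\step{5} \emph{Uniform convergence.} By Corollary \ref{allkappa} or Lemma \ref{linear}, $v$ is continuous. Given $\eta>0$, cover a compact set, up to a null set, by finitely many cylinders $\cC_{R/2}$ such that $v$ oscillates by at most $\eta$ on $\cC_R\subset\mathcal Q$. By Step 2,
\[
\Big|\Big\{\pm v_k>\sup_{\cC_R}(\pm v)+\eta\Big\}\cap\cC_R\Big|\to0 .
\]
Lemma \ref{degiorgi} gives $|v_k-v|\le3\eta$ a.e.\ in each $\cC_{R/2}$ for large $k$.
\end{proof}

If every $w_k$ vanishes at the origin, then so does every $v_k$, and uniform convergence gives $v(0,0)=0$.

\section{Reduction of oscillation}

With $C_1$ from Lemma \ref{linear}, fix $\rho=\rho(n,p)\in(0,\frac14]$ such that
\begin{equation}\label{rho}
2^{p+1}C_1\rho^{\frac{q-1}2}\le\tfrac18,\qquad2^{p-1}\rho^{1/2}\le\tfrac14 .
\end{equation}

\subsection{Reduction of oscillation near a plane}

\begin{proposition}\label{flat}
There exist $\ve_o\in(0,\frac1{2C_1}]$, $\delta_o\in(0,1)$ and $s_1<1$, depending only on $n$ and $p$, with the following property. Let $s\ge s_1$ and $0<\ve\le\ve_o$. Let $w$ be a normalized solution that vanishes at the origin, and suppose that for a unit vector $e$,
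\[
|w-e\cdot x|\le\ve\ \text{ in }\mathbf Q,\qquad|g|\le\delta_o\ve,\qquad|a-1|\le\delta_o\ve .
\]
Then there exist $\lambda\in[\frac12,2]$ and a unit vector $e^*$ such that $|\lambda e^*-e|\le C_1\ve$, $T(\rho,\lambda)\le\rho$, and
\[
|w_{\rho,\lambda}-e^*\cdot x|\le\tfrac12\ve\ \text{ in }\mathbf Q,\qquad|g^*|\le\tfrac12\delta_o\ve .
\]
\end{proposition}

\begin{proof}
For $\lambda\in[\frac12,2]$, the quotient in \eqref{T} lies in $[1,2/\rho]$. Hence $T(\rho,\lambda)\le2^p\rho^{q-\gamma}\le2^p\rho^{\frac{q+1}2}\le\rho$.

We first prove the statement without the bound on $g^*$. If it fails, there is a sequence of counterexamples with $\ve_o=\delta_o=1-s_1=1/k$. After a rotation $e=e_n$, and after passing to a subsequence the flat case of Proposition \ref{compact} applies. Let $v$ be the limit, so that $v(0,0)=0$. Define $\lambda_k$ and $e_k^*$ by $\lambda_ke_k^*=e_n+\ve_k\nabla v(0,0)$. By Lemma \ref{linear} and \eqref{rho}, on $B_{2\rho}\times(-2^p\rho^{\frac{q+1}2},0)$ and for large $k$,
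\[
|w_k-\lambda_ke_k^*\cdot x|\le\ve_k\big(2^{p+1}C_1\rho^{\frac{q+1}2}+o(1)\big)\le\tfrac14\ve_k\rho .
\]
Dividing by $\lambda_k\rho$ shows that $w_k$ is not a counterexample.

With $\ve_o$ and $\delta_o$ now fixed, \eqref{source} and \eqref{rho} give $|g^*|\le\frac14\delta_o\ve+C(1-s)\rho^{-p-2}\ve$. Increasing $s_1$ finishes the proof.
\end{proof}

\subsection{The two alternatives}

\begin{proposition}\label{alternative}
There exist $\theta\in(0,\rho]$, $\delta\in(0,\frac12\delta_o\ve_o]$ and $s_o\in[s_1,1)$, depending only on $n$ and $p$, with the following property. Let $s\ge s_o$. Let $w$ be a normalized solution that vanishes at the origin, with
\[
|w|\le1\ \text{ in }\mathbf Q,\qquad|g|\le\delta,\qquad|a-1|\le\delta .
\]
Then there exist $r\in[\theta,\rho]$ and $\lambda\in[\theta,1/\theta]$ such that $T(r,\lambda)\le r$ and one of the following holds.
\begin{description}
\item[Alt-I:] $\lambda=\frac12$, $|w_{r,\lambda}|\le1$ in $\mathbf Q$, and $|g^*|\le\delta$.
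\item[Alt-II:] $|w_{r,\lambda}-e\cdot x|\le\ve_o$ in $\mathbf Q$ for a unit vector $e$, and $|g^*|\le\delta_o\ve_o$.
\end{description}
\end{proposition}

\begin{proof}
We first ignore the bounds on $g^*$. Suppose there are counterexamples $w_k$ with $\theta=\delta=1-s_o=1/k$. Along a subsequence, the general case of Proposition \ref{compact} gives a limit $v$ with $v(0,0)=0$. Let $\xi$, $r_i$ and $\ell$ be as in Corollary \ref{allkappa}. Put $\lambda=\frac12$ if $\xi=0$, and $\lambda=|\xi|$ otherwise.

For fixed $r$, the numbers $T_k(r,\lambda)$ converge to
\[
T_\infty(r)=r^p\left(\frac{1+|\kappa|/(\lambda r)}{1+|\kappa|}\right)^{p-2},
\]
which is read as $\lambda^{2-p}r^2$ when $\kappa=\pm\infty$. As $r\to0$ we have $T_\infty(r)=O(r^\ell)$, and $\ell>1$. We can therefore fix $r=r_i\le\rho$ such that $2T_\infty(r)\le r$ and
\[
|v-\xi\cdot x|\le\tfrac12\ve_o\lambda r\quad\text{in }B_{2r}\times(-2T_\infty(r),0].
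\]
By uniform convergence, for large $k$ the function $w_k$ satisfies Alt-I if $\xi=0$, and Alt-II with $e=\xi/|\xi|$ otherwise. This contradiction fixes $\theta$.

The statement just proved remains true if $\delta$ is decreased and $s_o$ is increased. We require $\delta\le\frac12\theta^{p-1}\delta_o\ve_o$, and then $C(1-s_o)\theta^{-2p-1}\le\delta/2$, with $C$ from \eqref{source}. In Alt-I, \eqref{source} and \eqref{rho} give $|g^*|\le\delta/4+\delta/2$. In Alt-II they give $|g^*|\le\theta^{1-p}\delta+\delta/2\le\delta_o\ve_o$.
\end{proof}

\subsection{Dependence of the constants}

The constants are chosen in the following order.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Symbol & Location & Dependence\\
\hline
$C_1,\ \rho$ & Lemma \ref{linear} and \eqref{rho} & $n,p$\\
$\ve_o,\ \delta_o,\ s_1$ & Proposition \ref{flat} & $n,p$\\
$\theta,\ \delta,\ s_o$ & Proposition \ref{alternative} & $n,p$\\
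$r_0,\ \lambda_0,\ \alpha$ & Section \ref{final} & $n,p,\Lambda,\alpha_o$\\
\hline
\end{tabular}
\end{center}

\section{H\"older regularity of the gradient}\label{final}

In this section constants may also depend on $\Lambda$ and $\alpha_o$.

\subsection{Proof of Theorem \ref{thm}}

Since $R\le1$ and $sp>1$, scaling preserves \eqref{coef}. Using homogeneity as well, we may assume that $Q_R=Q_1$ is centred at the origin and that $L\le1$. Fix a Lebesgue point $(x_o,t_o)\in Q_{1/2}$ of $u$, and put $u_o=u(x_o,t_o)$ and $a_o=a(x_o,x_o,t_o)$. We shall construct radii $r_j$ and slopes $\lambda_j$, and we write
\[
\kappa_j=\frac{u_o}{\lambda_jr_j},\qquad\tau_j=\frac{r_j^{sp}(1+|\kappa_j|)^{p-2}}{a_o},\qquad
w_j(x,t)=\frac{u(x_o+r_jx,\,t_o+\tau_jt)-u_o}{\lambda_jr_j}.
\]
Every $w_j$ vanishes at the origin. If $r_{j+1}=rr_j$ and $\lambda_{j+1}=\lambda\lambda_j$, then $w_{j+1}=(w_j)_{r,\lambda}$ and $\tau_{j+1}=T(r,\lambda)\tau_j$.

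\step{1} \emph{The first cylinder.} Choose $r_0\le\frac18$ such that
\[
2^p\Lambda r_0^{\frac{p-1}2}\le1,\qquad\Lambda^2(5r_0)^{\alpha_o}\le\delta,
\]
and take $\lambda_0\ge2/r_0$. Then $|\kappa_0|\le1$, $\tau_0\le r_0$ and $|w_0|\le1$ in $\mathbf Q$. Move the interactions with $|x-y|>r_0$ to the right hand side. Since $L\le1$, the function $w_0$ is a normalized solution with $|g_0|\le C(r_0)\lambda_0^{1-p}$. We fix $\lambda_0$ so large that $|g_0|\le\delta$.

Each step below has $r\in[\theta,\rho]$ and $T\le r$, so $\tau_j\le r_j\le\rho^jr_0$ for all $j$. By \eqref{coef}, the coefficient $a_j$ of the equation for $w_j$ then satisfies
\begin{equation}\label{aj}
|a_j-1|\le\Lambda^2(5r_j)^{\alpha_o}\le\delta\chi^j,\qquad\chi:=\max\{\tfrac12,\rho^{\alpha_o}\}<1 .
\end{equation}

\step{2} \emph{The iteration.} Apply Proposition \ref{alternative} to $w_0,w_1,\dots$ for as long as Alt-I occurs. Let $j_*\ge1$ be the index of the first function produced by Alt-II, with $j_*=\infty$ if there is none. Then
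\begin{equation}\label{decay}
\lambda_j=2^{-j}\lambda_0\quad\text{and}\quad|w_j|\le1\ \text{ in }\mathbf Q\qquad\text{for }j<j_* .
\end{equation}
If $j_*=\infty$, put $\xi=0$.

If $j_*<\infty$, then $\lambda_{j_*}$ is comparable to $2^{-j_*}$. For $j\ge j_*$ we apply Proposition \ref{flat} to $w_j$ with $\ve=\ve_j:=\chi^{j-j_*}\ve_o$. Its hypotheses hold inductively, because $\chi\ge\frac12$ and because \eqref{aj} gives $|a_j-1|\le\delta_o\ve_j$. We obtain unit vectors $e^{(j)}$ such that
\begin{equation}\label{flatiter}
|w_j-e^{(j)}\cdot x|\le\ve_j\ \text{ in }\mathbf Q,\qquad|\lambda_{j+1}e^{(j+1)}-\lambda_je^{(j)}|\le C_1\ve_j\lambda_j\qquad\text{for }j\ge j_* .
\end{equation}
Since $C_1\ve_j\le\frac12$ and $\sum\ve_j\le C$, all these $\lambda_j$ are comparable to $2^{-j_*}$. Hence $\lambda_je^{(j)}$ converges to a vector $\xi$, with $|\xi|\le C2^{-j_*}$ and $|\xi-\lambda_je^{(j)}|\le C\chi^j$.

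\step{3} \emph{A pointwise expansion.} In both cases $|\xi|\le C$, and \eqref{decay} and \eqref{flatiter} give, for all $j$,
\[
|u-u_o-\xi\cdot(x-x_o)|\le C\chi^jr_j\quad\text{a.e.\ in }B_{2r_j}(x_o)\times(t_o-\tau_j,t_o).
\]
Since $r_j\ge\theta^jr_0$, we have $\chi^j\le Cr_j^{\alpha_1}$ with $\alpha_1=\log\chi/\log\theta\in(0,1)$. Also $\lambda_j\ge c2^{-j}\ge cr_j$, so $|\kappa_j|\le Cr_j^{-2}$. It follows that $\tau_j\ge cr_j^p$ if $p\ge2$, and $\tau_j\ge cr_j^{4-p}$ if $p<2$. In either case $\tau_j\ge c_1r_j^{p+2}$.

Given $0<r\le r_0$, choose $j$ with $r_{j+1}<r\le r_j$. Then $r_j\le r/\theta$, and we obtain
\begin{equation}\label{expansion}
|u-u_o-\xi\cdot(x-x_o)|\le Cr^{1+\alpha_1}\quad\text{a.e.\ in }B_{2r}(x_o)\times(t_o-c_1r^{p+2},t_o).
\end{equation}

\step{4} \emph{Comparison of two points.} Let $(x_1,t_1)\in Q_{1/2}$ be another Lebesgue point with $t_1\le t_o$, and let $\xi_1$ be its vector. Put
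\[
r=|x_o-x_1|+\big(2|t_o-t_1|/c_1\big)^{\frac1{p+2}} .
\]
If $r\le r_0$, the two cylinders given by \eqref{expansion} both contain $B_r(x_1)\times(t_1-\frac12c_1r^{p+2},t_1)$. So the two affine functions differ by at most $Cr^{1+\alpha_1}$ on $B_r(x_1)$, and
\[
|\xi-\xi_1|\le Cr^{\alpha_1},\qquad|u(x_1,t_1)-u(x_o,t_o)-\xi\cdot(x_1-x_o)|\le Cr^{1+\alpha_1}.
\]
For $r>r_0$ these inequalities follow from the bounds on $u$, $\xi$ and $\xi_1$.

Thus $u$ and $\xi$ extend continuously from the Lebesgue points to all of $Q_{1/2}$, and both inequalities persist. Taking $t_1=t_o$ in the second shows that $\xi=\nabla u$. Since $sp>1$, the first gives the theorem with $\alpha=\alpha_1/(p+2)$. \qed

\subsection{Proof of Corollary \ref{liouville}}

When $a\equiv1$ the equation is scale invariant, so Theorem \ref{thm} holds for every $R$. Fix the vertex of $Q_R$. Since $sp>p-1$, the growth assumption gives $L=O(R)$ as $R\to\infty$. The H\"older estimate then shows that $\nabla u$ is constant, so $u=\xi\cdot x+c(t)$. The nonlocal term vanishes on such a function, and the equation reduces to $\partial_tJ(u)=0$. \qed

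\end{document}
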